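\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[hmargin=2.5cm,vmargin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\mathbb G}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient estimates by blow-up]{A short proof of interior gradient estimates for quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

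\begin{abstract}
Nguyen and Phan obtained interior $W^{1,q}$-estimates, $q>p$, for bounded weak solutions of $p$-Laplacian type equations $\dv\A(x,u,\nabla u)=\dv\F$ with $\A$ discontinuous in $x$. We give a short proof of their main theorem by a single blow-up. The limit is defined on all of $\R^n$. Either it is bounded, and then it is constant, or its equation involves only the gradient, and then it is Lipschitz. The proof needs no uniqueness theorem, no higher integrability and no chain of comparison problems. It also shows that one hypothesis of the theorem can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns weak solutions of the scalar equation
\begin{equation}\label{GE}
\dv\A(x,u,\nabla u)=\dv\F\quad\text{in }B_6,
\end{equation}
where $B_r(y)$ denotes an open ball of $\R^n$, $n\ge1$, and $B_r=B_r(0)$. Fix an open interval $\K\subset\R$ and numbers $\Lambda>0$ and $1<p<\infty$, and put $p'=p/(p-1)$. The Carath\'eodory map $\A:B_6\times\overline\K\times\R^n\to\R^n$ is required to satisfy
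\begin{align}
\langle\A(x,z,\xi)-\A(x,z,\zeta),\xi-\zeta\rangle&\ge\Lambda^{-1}(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,\label{S1}\\
|\A(x,z,\xi)|&\le\Lambda|\xi|^{p-1},\label{S2}\\
|\A(x,z,\xi)-\A(x,z',\xi)|&\le\Lambda|\xi|^{p-1}|z-z'|\label{S3}
\end{align}
for a.e.\ $x$, all $z,z'\in\overline\K$ and all $\xi,\zeta\in\R^n$. For a ball $B$ we write $\A_B(z,\xi)=\fint_B\A(x,z,\xi)\,dx$.

When $\A$ does not depend on $z$, the $L^q$ theory of the gradient goes back to Iwaniec \cite{I}. Discontinuous dependence on $x$ was treated by Caffarelli and Peral \cite{CP}, Kinnunen and Zhou \cite{KZ}, and Byun and Wang \cite{BW}, among others. The estimate for \eqref{GE} is due to Nguyen and Phan \cite{NP}. Their main theorem is contained in Theorem~\ref{main} below, and the following is its best known special case.

\begin{theorem}[{\cite[Theorem 1.1]{NP}}]\label{BMO}
Let $\A$ satisfy \eqref{S1}--\eqref{S3}. Suppose that, for a.e.\ $x$ and all $z\in\K$, the map $\A(x,z,\cdot)$ is differentiable away from the origin with $|\partial_\xi\A(x,z,\xi)|\le\Lambda|\xi|^{p-2}$. Given $q>p$ and $M_0>0$, there are $\delta,C>0$, depending only on $p,q,n,\Lambda,\K,M_0$, with the following property. If
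\begin{equation}\label{smallBMO}
\sup_{0<\rho\le3}\ \sup_{y\in B_1}\ \fint_{B_\rho(y)}\sup_{z\in\overline\K,\ \xi\ne0}\frac{|\A(x,z,\xi)-\A_{B_\rho(y)}(z,\xi)|}{|\xi|^{p-1}}\,dx\le\delta,
\end{equation}
then every weak solution of \eqref{GE} with $\|u\|_{L^\infty(B_5)}\le M_0$ satisfies
\begin{equation}\label{estimate}
\|\nabla u\|_{L^q(B_1)}\le C\Big(\|u\|_{L^p(B_6)}+\big\||\F|^{\frac1{p-1}}\big\|_{L^q(B_6)}\Big).
\end{equation}
\end{theorem}

The main task is to show that $\nabla u$ is close to a bounded function on suitable balls. A covering argument then does the rest. We know of two earlier ways to carry out this task.

In \cite{NP}, $u$ is compared with the solution of a Dirichlet problem for a reference equation which still depends on $z$. The two solutions are shown to be close by a compactness argument that uses the Bocce criterion, Minty's method and a uniqueness theorem for equations depending on $z$. A further argument passes from solutions to gradients. The Lipschitz estimate for the reference equation is a hypothesis of the general theorem, and for Theorem~\ref{BMO} it is supplied by the companion paper \cite{HNP}.

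Byun, Palagachev and Shin \cite{BPS} found a more direct proof under a condition of type \eqref{smallBMO}. They use three reference problems in succession, first removing $\F$, then freezing $u$, and then averaging in $x$. The errors are controlled by Gehring's lemma, the maximum principle, the De Giorgi oscillation estimate and the comparison lemmas of \cite{BR}, with separate computations for $p<2$ and $p\ge2$. Di Fazio and Nguyen \cite{DN} use this method in weighted Morrey spaces. See also Phan \cite{Ph} for solutions in $BMO$.

We do not compare $u$ with the solution of any boundary value problem. The balls produced by the covering argument come with an energy bound on \emph{all larger} concentric balls. A blow-up sequence therefore has a limit $v$ on the whole of $\R^n$, and one test function shows that the gradients converge strongly. Unless $v=0$, it solves
\[
\dv\bb(c+\alpha v,\nabla v)=0\quad\text{in }\R^n,\qquad |c+\alpha v|\le M_0,
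\]
for some constants $c$ and $\alpha\ge0$. If $\alpha>0$, then $v$ is bounded, so it is constant by Liouville's theorem. If $\alpha=0$, the equation involves only $\nabla v$, so $v$ is Lipschitz. Thus the case in which the dependence on $z$ survives in the limit becomes the trivial one.

Two classical regularity theorems for homogeneous equations are quoted: the oscillation estimate behind Liouville's theorem, and the Lipschitz estimate for $\dv\bb(\nabla v)=0$. The method of \cite{BPS} needs both as well. None of the other tools listed above is used, and all $p\in(1,\infty)$ are treated together. The argument covers the general theorem of \cite{NP} and removes its Lipschitz hypothesis. As in \cite{NP}, it gives no explicit value of $\delta$.

Several ideas are borrowed. Separating cases by the limit $\alpha$ of a scaling factor comes from \cite[Lemma~4.6]{NP}, where the limit is taken on a fixed ball. That decay of oscillation controls the dependence on $z$ is the idea of \cite{BPS}. Proving estimates by blow-up and a Liouville theorem is the method of Simon \cite{Si}, which Lewenstein-Sanpera and Ros-Oton \cite{LR} applied to $L^p$ estimates for the Laplacian. The test function that gives strong convergence is standard for monotone operators \cite{LL}. The covering argument is that of \cite{CP,W}, with stopping radii as in \cite{AM}.

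\section{Reference vector fields and the main result}

\subsection{The reference class}
Let $\eta:\overline\K\times[0,\infty)\to\R$ satisfy $\eta(z,r)\to\eta(z,0)=0$ as $r\to0^+$, for each $z$. The class $\G_{B_3}(\eta)$ of \cite{NP} consists of the Carath\'eodory maps $\ba:B_3\times\overline\K\times\R^n\to\R^n$ that satisfy \eqref{S1}--\eqref{S3} and three more conditions. The first two are:
\begin{itemize}
\item[(H1)] $\ba(x,z,\cdot)\in C^1(\R^n\setminus\{0\})$ and $|\partial_\xi\ba(x,z,\xi)|\le\Lambda|\xi|^{p-2}$, for a.e.\ $x$ and all $z$.
\item[(H2)] For all $z$ and $\xi$, and all balls $B\subset B_3$ of small radius $r$,
\[
\fint_B|\ba(x,z,\xi)-\ba_B(z,\xi)|\,dx\le\eta(z,r)|\xi|^{p-1}.
\]
\end{itemize}
As in \cite[Lemmas 4.3 and 4.4]{NP}, the range of small radii is common to the whole class. It may depend on $z$, and we regard it as part of the datum $\eta$. The third condition, (H3), is an interior Lipschitz estimate for bounded solutions of $\dv\ba(x,v,\nabla v)=0$. We shall not use it.

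From (H1) we keep only the consequence
\begin{equation}\label{Lip}
|\ba(x,z,\xi)-\ba(x,z,\zeta)|\le8\Lambda(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|.
\end{equation}
To check it, put $S=|\xi|+|\zeta|$. If $|\xi-\zeta|\ge S/4$, use \eqref{S2}. Otherwise the segment $[\xi,\zeta]$ lies in the annulus $S/4\le|\cdot|\le S$, where $|\partial_\xi\ba|\le4\Lambda S^{p-2}$, and the mean value inequality applies. Continuity of $\partial_\xi\ba$ is not needed for this.

\begin{definition}
Let $\G^*(\eta)$ be the class of Carath\'eodory maps $\ba:B_3\times\overline\K\times\R^n\to\R^n$ satisfying \eqref{S1}--\eqref{S3}, \eqref{Lip} and {\rm(H2)}. For $y\in B_1$ and $0<\rho\le3$, set
\[
\dist_{y,\rho}\big(\A,\G^*(\eta)\big)=\inf_{\ba\in\G^*(\eta)}\ \fint_{B_3}\sup_{z\in\overline\K,\ \xi\ne0}\frac{|\A(y+\frac\rho3x,z,\xi)-\ba(x,z,\xi)|}{|\xi|^{p-1}}\,dx.
\]
\end{definition}

Since $\G_{B_3}(\eta)\subset\G^*(\eta)$, this number is at most the distance $\dist(\A,\G_{B_\rho(y)}(\eta))$ of \cite[Definition~2.1]{NP}, which is the same infimum taken over $\G_{B_3}(\eta)$.

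\subsection{The equation with two parameters}
The main theorem of \cite{NP} is stated for
\begin{equation}\label{ME}
\dv\big[\lambda^{1-p}\A(x,\lambda\theta u,\lambda\nabla u)\big]=\dv\F\quad\text{in }B_6,
\end{equation}
where $\lambda,\theta>0$ and $\F\in L^{p'}(B_6;\R^n)$. A weak solution is a function $u\in W^{1,p}_{\rm loc}(B_6)$, with $\lambda\theta u\in\overline\K$ a.e., for which \eqref{ME} holds in the sense of distributions.

\begin{theorem}\label{main}
Given $q>p$ and $M_0>0$, there are $\delta,C>0$, depending only on $p,q,n,\Lambda,\eta,\K,M_0$, with the following property. Let $\A$ satisfy \eqref{S1}--\eqref{S3} and
\begin{equation}\label{small}
\sup_{0<\rho\le3}\ \sup_{y\in B_1}\ \dist_{y,\rho}\big(\A,\G^*(\eta)\big)\le\delta.
\end{equation}
Then, for all $\lambda,\theta>0$, estimate \eqref{estimate} holds for every weak solution $u$ of \eqref{ME} with
\begin{equation}\label{bound}
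\|u\|_{L^\infty(B_5)}\le\frac{M_0}{\lambda\theta}.
\end{equation}
\end{theorem}

Replacing $\G^*(\eta)$ by the smaller class $\G_{B_3}(\eta)$ and requiring $\theta\le1$ gives \cite[Theorem~2.4]{NP}.

\section{Some elementary and classical estimates}

The first lemma turns monotonicity into an $L^p$ bound, for every $p>1$.

\begin{lemma}\label{mono}
Let $\A$ satisfy \eqref{S1} and \eqref{S2} on a ball $B$. Let $z:B\to\overline\K$ be measurable, $U,V\in L^p(B;\R^n)$ and $0\le\varphi\in L^\infty(B)$. Then
\[
\Big(\int_B\varphi|U-V|^p\Big)^2\le\Lambda\int_B\varphi(|U|+|V|)^p\ \int_B\varphi\,\langle\A(x,z,U)-\A(x,z,V),U-V\rangle.
\]
\end{lemma}

\begin{proof}
With $D=|U-V|$ and $S=|U|+|V|$ we have $D^p\le S^{p-1}D=S^{p/2}(S^{p-2}D^2)^{1/2}$. Apply the Cauchy--Schwarz inequality and \eqref{S1}.
\end{proof}

Next let $\bc(x,\xi)$ be a Carath\'eodory map with
\begin{equation}\label{growth}
\langle\bc(x,\xi),\xi\rangle\ge\Lambda^{-1}|\xi|^p,\qquad|\bc(x,\xi)|\le\Lambda|\xi|^{p-1}.
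\end{equation}
These inequalities follow from \eqref{S1} and \eqref{S2} when any measurable function is substituted for $z$. If $w\in W^{1,p}(B_{2R})$ solves $\dv\bc(x,\nabla w)=\dv\F$, then testing with $\varphi^pw$ for a cut-off function $\varphi$ and using Young's inequality gives the Caccioppoli inequality
\begin{equation}\label{Cacc}
\int_{B_R}|\nabla w|^p\le C(n,p,\Lambda)\int_{B_{2R}}\big(R^{-p}|w|^p+|\F|^{p'}\big).
\end{equation}

Here are the two regularity theorems that we quote.

\begin{theorem}[Liouville theorem]\label{Liouville}
If $\bc$ satisfies \eqref{growth} on $\R^n$, then every bounded weak solution $v\in W^{1,p}_{\rm loc}(\R^n)$ of $\dv\bc(x,\nabla v)=0$ is constant.
\end{theorem}

One obtains this by letting $R\to\infty$ in the oscillation estimate of De Giorgi, Ladyzhenskaya--Ural'tseva and Serrin,
\[
\osc_{B_r}v\le C(r/R)^\beta\|v\|_{L^\infty(B_R)}\qquad(0<r<R),
\]
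where $C,\beta>0$ depend only on $n,p,\Lambda$; see \cite{Se} or \cite[Theorem~7.7]{Gi}. For $p>n$, and so for $n=1$, it already follows from \eqref{Cacc}.

\begin{theorem}[{\cite[Proposition 3.3]{D}; see also \cite[Theorem 1.3]{HNP}}]\label{DiB}
Let $\bb\in C(\R^n;\R^n)$ be smooth away from the origin, with $\bb(0)=0$ and
\[
\langle\partial\bb(\xi)\zeta,\zeta\rangle\ge\gamma^{-1}|\xi|^{p-2}|\zeta|^2,\qquad|\partial\bb(\xi)|\le\gamma|\xi|^{p-2}\qquad(\xi\ne0).
\]
There is $N=N(n,p,\gamma)$ such that every weak solution $v\in W^{1,p}(B_6)$ of $\dv\bb(\nabla v)=0$ satisfies
\begin{equation}\label{sup}
\|\nabla v\|_{L^\infty(B_1)}^p\le N\fint_{B_2}|\nabla v|^p.
\end{equation}
\end{theorem}

It is known that differentiability of $\bb$ is inessential for such bounds (cf.\ \cite{EM}). We include the routine approximation that gives the form we need.

\begin{corollary}\label{autonomous}
If $\bb=\bb(\xi)$ satisfies \eqref{S1}, \eqref{S2} and \eqref{Lip}, then the conclusion of Theorem~\ref{DiB} holds with $N=N(n,p,\Lambda)$.
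\end{corollary}

\begin{proof}
For $j\ge2$ let $\psi_j$ be a smooth probability density on the $n\times n$ matrices, supported where $\|Q-\mathrm{Id}\|\le1/j$. Put $\bb_j(\xi)=\int Q^T\bb(Q\xi)\,\psi_j(Q)\,dQ$. These fields are smooth away from the origin, converge pointwise to $\bb$, and satisfy \eqref{S1}, \eqref{S2} and \eqref{Lip} with $C(p)\Lambda$ in place of $\Lambda$. So Theorem~\ref{DiB} applies, with $\gamma=\gamma(n,p,\Lambda)$, to the solutions $v_j\in v+W^{1,p}_0(B_6)$ of $\dv\bb_j(\nabla v_j)=0$, which exist by \cite{LL}. Testing with $v_j-v$ shows that $\nabla v_j$ is bounded in $L^p(B_6)$, and then that
\[
\int_{B_6}\langle\bb_j(\nabla v_j)-\bb_j(\nabla v),\nabla v_j-\nabla v\rangle=\int_{B_6}\langle\bb(\nabla v)-\bb_j(\nabla v),\nabla v_j-\nabla v\rangle\to0.
\]
By Lemma~\ref{mono}, $\nabla v_j\to\nabla v$ in $L^p(B_6)$, and \eqref{sup} passes to the limit.
\end{proof}

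From now on $N$ is the constant of Corollary~\ref{autonomous}, and $p,n,\Lambda,\eta,\K,M_0$ are fixed.

\section{Approximating gradients by blow-up}

\subsection{Limits of the vector fields}
We first show that the dependence on $x$ disappears under blow-up. The point is to use \eqref{small} on a ball much larger than the one being magnified, so that (H2) is needed only at small radii.

\begin{lemma}\label{fields}
Let $\A_k$ satisfy \eqref{small} with $\delta=k^{-n-1}$. Let $y_k\in B_1$, $0<r_k\le1/k$ and $\mu_k>0$, and put
\begin{equation}\label{hatA}
\hat\A_k(x,z,\xi)=\mu_k^{1-p}\A_k(y_k+r_kx,z,\mu_k\xi),\qquad x\in B_{3k}.
\end{equation}
There is a field $\bb=\bb(z,\xi)$ satisfying \eqref{S1}--\eqref{S3} and \eqref{Lip} such that, along a subsequence,
\[
\hat\A_k(x,\cdot,\cdot)\to\bb\quad\text{locally uniformly on $\overline\K\times\R^n$, for a.e.\ }x\in\R^n.
\]
\end{lemma}

\begin{proof}
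Use \eqref{small} with $y=y_k$ and $\rho=3kr_k$ to choose $\ba_k\in\G^*(\eta)$ at distance at most $2k^{-n-1}$. The fields $\hat\ba_k(x,z,\xi)=\mu_k^{1-p}\ba_k(x/k,z,\mu_k\xi)$ then satisfy
\[
|\hat\A_k(x,z,\xi)-\hat\ba_k(x,z,\xi)|\le d_k(x)|\xi|^{p-1},\qquad\int_{B_{3k}}d_k\le2k^{-n-1}|B_{3k}|\to0.
\]
They also satisfy \eqref{S1}--\eqref{S3} and \eqref{Lip}, and so do their averages $\bb_k=(\hat\ba_k)_{B_1}$. Hence all these fields are uniformly bounded and equicontinuous in $(z,\xi)$ on compact sets. By the Arzel\`a--Ascoli theorem we may assume that $\bb_k$ converges locally uniformly to a field $\bb$, which satisfies the same four conditions.

Fix $(z,\xi)$ and $s\ge1$. For large $k$, condition (H2) on $B_{s/k}$ gives
\[
\fint_{B_s}|\hat\ba_k-\bb_k|\,dx\le(1+s^n)\fint_{B_s}|\hat\ba_k-(\hat\ba_k)_{B_s}|\,dx\le(1+s^n)\,\eta(z,s/k)\,|\xi|^{p-1}\to0.
\]
Along a diagonal subsequence we therefore have, for a.e.\ $x$, that $d_k(x)\to0$ and that $\hat\ba_k(x,\cdot,\cdot)\to\bb$ on a fixed countable dense set. By equicontinuity the latter convergence is locally uniform.
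\end{proof}

\subsection{The key lemma}
The next lemma is the heart of the proof.

\begin{lemma}\label{key}
For every $\e>0$ there is $\delta=\delta(\e,p,n,\Lambda,\eta,\K,M_0)\in(0,1]$ with the following property. Let $\A$ satisfy \eqref{S1}--\eqref{S3} and \eqref{small}, let $\lambda,\theta>0$, and let $u$ be a weak solution of \eqref{ME} satisfying \eqref{bound}. If $y\in B_1$, $0<r\le\delta$, $t>0$ and
\begin{equation}\label{allscales}
\fint_{B_s(y)}\big(|\nabla u|^p+\delta^{-1}|\F|^{p'}\big)\le t\qquad\text{for all }s\in[r,1],
\end{equation}
then
\begin{equation}\label{excess}
\fint_{B_r(y)}\big(|\nabla u|^p-Nt\big)_+\le\e t.
\end{equation}
\end{lemma}

\begin{proof}
Suppose not. Then for each $\delta_k=k^{-n-1}$ there are $\A_k,\lambda_k,\theta_k,u_k,\F_k,y_k,r_k$ and $t_k=\sigma_k^p$ for which the hypotheses hold and \eqref{excess} fails. Note that $kr_k\le1$.

\smallskip
\noindent\emph{Step 1: rescaling.}
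Put $\mu_k=\lambda_k\sigma_k$ and $\alpha_k=\lambda_k\theta_k\sigma_kr_k$, and define $\hat\A_k$ by \eqref{hatA}. These fields satisfy \eqref{S1} and \eqref{S2}. On $B_k$ set
\begin{gather*}
z_k(x)=\lambda_k\theta_k\,u_k(y_k+r_kx),\qquad c_k=\fint_{B_1}z_k,\qquad v_k=\frac{z_k-c_k}{\alpha_k},\\
\hat\F_k(x)=\sigma_k^{1-p}\F_k(y_k+r_kx).
\end{gather*}
Then $z_k$ takes values in $\overline\K\cap[-M_0,M_0]$, and $\nabla v_k(x)=\sigma_k^{-1}\nabla u_k(y_k+r_kx)$. The equation becomes
\begin{equation}\label{eqk}
\dv X_k=\dv\hat\F_k\quad\text{in }B_k,\qquad\text{where }X_k=\hat\A_k(x,z_k,\nabla v_k).
\end{equation}
By \eqref{allscales},
\begin{equation}\label{energy}
\fint_{B_s}|\nabla v_k|^p\le1,\qquad\fint_{B_s}|\hat\F_k|^{p'}\le\delta_k\qquad(1\le s\le k),
\end{equation}
while the failure of \eqref{excess} reads
\begin{equation}\label{fail}
\fint_{B_1}\big(|\nabla v_k|^p-N\big)_+>\e.
\end{equation}

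Since $v_k$ has mean zero on $B_1$, \eqref{energy} and Poincar\'e's inequality bound $v_k$ in $W^{1,p}(B_s)$ for each $s$. Pass to a subsequence for which the conclusion of Lemma~\ref{fields} holds, $c_k\to c$, $\alpha_k\to\alpha\in[0,\infty]$, and
\[
v_k\to v\quad\text{weakly in $W^{1,p}_{\rm loc}(\R^n)$, strongly in $L^p_{\rm loc}(\R^n)$, and a.e.}
\]
If $\alpha=\infty$, then $v=0$, because $|v_k|\le2M_0/\alpha_k$. If $\alpha<\infty$, then
\begin{equation}\label{zlimit}
z_k\to c+\alpha v\in\overline\K\cap[-M_0,M_0]\quad\text{a.e.\ in }\R^n.
\end{equation}

\smallskip
\noindent\emph{Step 2: the gradients converge strongly.}
The sequence $Y_k=\hat\A_k(x,z_k,\nabla v)$ converges strongly in $L^{p'}_{\rm loc}$. Indeed, it vanishes if $\alpha=\infty$. If $\alpha<\infty$, it tends to $\bb(c+\alpha v,\nabla v)$ a.e.\ by Lemma~\ref{fields} and \eqref{zlimit}, and it is dominated by $\Lambda|\nabla v|^{p-1}$.

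Let $0\le\varphi\in C_0^\infty(\R^n)$. For large $k$, testing \eqref{eqk} with $\varphi(v_k-v)$ gives
\[
\int\varphi\,\langle X_k-Y_k,\nabla v_k-\nabla v\rangle
=\int\varphi\,\langle\hat\F_k-Y_k,\nabla v_k-\nabla v\rangle+\int(v_k-v)\,\langle\hat\F_k-X_k,\nabla\varphi\rangle.
\]
Both terms on the right tend to zero. In the first, $\hat\F_k-Y_k$ converges strongly in $L^{p'}_{\rm loc}$ and $\nabla v_k-\nabla v$ tends weakly to zero in $L^p_{\rm loc}$. In the second, $\hat\F_k-X_k$ is bounded in $L^{p'}_{\rm loc}$ and $v_k-v$ tends strongly to zero in $L^p_{\rm loc}$. By Lemma~\ref{mono},
\begin{equation}\label{strong}
\nabla v_k\to\nabla v\quad\text{in }L^p_{\rm loc}(\R^n).
\end{equation}
After passing to a subsequence, this convergence also holds a.e.

\smallskip
\noindent\emph{Step 3: $|\nabla v|^p\le N$ a.e.\ in $B_1$.}
This is clear if $\alpha=\infty$, so let $\alpha<\infty$. Then $X_k\to\bb(c+\alpha v,\nabla v)$ a.e. As $X_k$ is bounded in $L^{p'}_{\rm loc}$, it also converges in $L^1_{\rm loc}$, and \eqref{eqk} yields
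\[
\dv\bb(c+\alpha v,\nabla v)=0\quad\text{in }\R^n.
\]
If $\alpha>0$, then $v$ is bounded by \eqref{zlimit}. Theorem~\ref{Liouville}, applied to $\bc(x,\xi)=\bb(c+\alpha v(x),\xi)$, shows that $\nabla v=0$. If $\alpha=0$, then Corollary~\ref{autonomous} applies to $\bb(c,\cdot)$, and $\fint_{B_2}|\nabla v|^p\le1$ by \eqref{energy}. This proves the claim of Step~3.

\smallskip
By \eqref{strong} and Step~3, the left side of \eqref{fail} tends to $\fint_{B_1}(|\nabla v|^p-N)_+=0$. This is a contradiction.
\end{proof}

\section{Level sets and gradient estimates}

Let $\M g(y)=\sup_{s>0}\fint_{B_s(y)}|g|$ be the Hardy--Littlewood maximal function. Fix $\e>0$, and let $\delta$, $\A$ and $u$ be as in Lemma~\ref{key}. Put $K=N+2$ and
\begin{gather*}
f=\delta^{-1}|\F|^{p'}\chi_{B_2},\qquad g=|\nabla u|^p\chi_{B_2}+f,\\
E(t)=\{y\in B_1:\M g(y)>t\},\qquad t_0=\frac1{|B_{\delta/5}|}\int_{\R^n}g.
\end{gather*}

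\begin{lemma}\label{density}
There is $C_n$, depending only on $n$, such that for all $t>t_0$,
\[
|E(Kt)|\le C_n\e\,|E(3^{-n}t)|+\big|\{y\in B_1:\M f(y)>t\}\big|.
\]
\end{lemma}

\begin{proof}
For $y\in E(t)$ let $r_y$ be the largest radius with $\fint_{B_{r_y}(y)}g\ge t$. It exists and is less than $\delta/5$, because the averages are continuous in the radius and $t>t_0$. By Vitali's covering lemma there is a countable disjoint subfamily $B^i=B_{r_i}(y_i)$ of the balls $B_{r_y}(y)$ such that $W=\bigcup_iB_{5r_i}(y_i)$ contains all of them. Note that $W\subset B_2$.

By maximality of $r_i$, hypothesis \eqref{allscales} holds with $y=y_i$ and $r=5r_i$. Lemma~\ref{key} therefore shows that $h=(|\nabla u|^p-Nt)_+\chi_W$ satisfies
\[
\int h\le5^n\e t\sum_i|B^i|.
\]
The set $B^i\cap B_1$ contains a ball of radius $r_i/2$. It is contained in $E(3^{-n}t)$, since for $x\in B^i$ we have $B^i\subset B_{2r_i}(x)$ and hence $\M g(x)\ge2^{-n}t$. Thus $\sum_i|B^i|\le2^n|E(3^{-n}t)|$, and the weak $(1,1)$ inequality gives
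\[
|\{\M h>t\}|\le C_n\e\,|E(3^{-n}t)|.
\]

Finally let $y\in E(Kt)$, and choose $s$ with $\fint_{B_s(y)}g>(N+2)t$. Then $s\le r_y$, so $B_s(y)\subset W$. Since $g\le Nt+h+f$ on $W$, either $\M h(y)>t$ or $\M f(y)>t$. The lemma follows.
\end{proof}

\subsection{Estimates in Lebesgue spaces}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Let $\phi(t)=t^{q/p}$ and $L=(3^nK)^{q/p}$, so that $\phi(3^nKt)\le L\phi(t)$. Choose $\e=1/(2C_nL)$ and take $\delta$ from Lemma~\ref{key}. For $T>0$ consider the finite quantity
\[
J_T=\int_0^T|E(Kt)|\,d\phi(t)=\int_{B_1}\phi\big(\min\{K^{-1}\M g,T\}\big).
\]
We have
\[
\int_0^T|E(3^{-n}t)|\,d\phi(t)=\int_{B_1}\phi\big(\min\{3^n\M g,T\}\big)\le LJ_T.
\]
Using $|E(Kt)|\le|B_1|$ for $t\le t_0$ and Lemma~\ref{density} for $t>t_0$, we obtain
\[
J_T\le|B_1|\,\phi(t_0)+\tfrac12J_T+\int_{B_1}\phi(\M f).
\]
Absorb $\frac12J_T$ and let $T\to\infty$. As $|\nabla u|^p\le\M g$ a.e.\ in $B_1$,
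\begin{equation}\label{modular}
\int_{B_1}\phi\big(K^{-1}|\nabla u|^p\big)\le2|B_1|\,\phi(t_0)+2\int_{B_1}\phi(\M f).
\end{equation}
Since $q/p>1$, the maximal theorem bounds the last integral by $C\int_{B_2}|\F|^{q/(p-1)}$. Inequality \eqref{Cacc}, with $R=2$ and $\bc(x,\xi)=\lambda^{1-p}\A(x,\lambda\theta u(x),\lambda\xi)$, and H\"older's inequality give
\[
t_0\le C\int_{B_4}\big(|u|^p+|\F|^{p'}\big)\le C\Big(\|u\|_{L^p(B_6)}+\big\||\F|^{\frac1{p-1}}\big\|_{L^q(B_6)}\Big)^p.
\]
Inserting these two bounds in \eqref{modular} proves \eqref{estimate}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{BMO}}]
The argument given for \eqref{Lip} shows that $\A$ satisfies \eqref{Lip} for $z\in\K$, and hence for $z\in\overline\K$ by continuity. So each average $\A_{B_\rho(y)}$ satisfies \eqref{S1}--\eqref{S3} and \eqref{Lip}. Being independent of $x$, it belongs to $\G^*(0)$. Thus \eqref{smallBMO} implies \eqref{small} with $\eta=0$, and Theorem~\ref{main} applies with $\lambda=\theta=1$.
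\end{proof}

\subsection{Estimates in Orlicz spaces}
The same computation gives the Orlicz version \cite[Theorem~6.6]{NP}. Let $\phi$ be a Young function satisfying the $\Delta_2$ and $\nabla_2$ conditions. By $\Delta_2$ there is $L$ with $\phi(3^nKt)\le L\phi(t)$, so \eqref{modular} holds with $\delta$ depending on $\phi$ instead of $q$. The maximal operator is bounded on $L^\phi$ by \cite[Theorem~1.2.1]{KK}. Hence $|\F|^{p'}\in L^\phi(B_5)$ implies $|\nabla u|^p\in L^\phi(B_1)$.

\end{document}
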